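\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\hyp}{\mathrm{hyp}}

\begin{document}
\title[Two-ended expanding K\"ahler-Ricci solitons]{Two-ended expanding K\"ahler-Ricci solitons with a conical end}
\author{Claude}
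\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete expanding gradient K\"ahler-Ricci solitons which have an end asymptotic to a K\"ahler cone and at least one further end, about which nothing is assumed. They correspond bijectively to certain birational models of the cone. In particular, every K\"ahler cone over an orbifold with nef canonical bundle gives rise to such a soliton, and a regular cone gives rise to at most one. We determine when the second end is a complex hyperbolic cusp, and show that the associated Ricci flow is then of type III. For the Heisenberg solitons of Maschler and Ream this yields a uniqueness theorem. We also prove their conjectured sectional curvature bounds in all dimensions, and find an infinite-dimensional family of solitons obeying the same bounds.
\end{abstract}

\maketitle

\section{Introduction}

Expanding Ricci solitons are self-similar solutions of the Ricci flow which emerge from a singular state and exist for all later times. In the gradient case such a solution is determined by a metric $g$ and a function $f$ which, after a rescaling, satisfy
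\begin{equation}\label{sol}
\Ric+\n df=-g.
\end{equation}
One speaks of a K\"ahler-Ricci soliton if $g$ is K\"ahler and $\n f$ is real holomorphic.

Complete K\"ahler examples with a conical end were first obtained by ODE methods \cite{ca,fik,dw,fw}. Conlon and Deruelle \cite{cd} dispensed with the symmetry those methods require. Conlon, Deruelle and Sun \cite{cds} then showed that a K\"ahler cone is the tangent cone of such a soliton, with quadratic curvature decay with derivatives, exactly when it has a smooth canonical model. These solitons have a single end, as does any complete expanding gradient K\"ahler-Ricci soliton with proper potential \cite{mw}.

By contrast, Maschler and Ream \cite{mr} found in each complex dimension $m=n+1\ge2$ an explicit complete soliton of negative Ricci curvature, invariant under the Heisenberg group $\mathcal H_{2n+1}$. We call it the \emph{Heisenberg soliton}. Its Ricci flow is of type III, and its lattice quotients have two ends, a cone and a complex hyperbolic cusp.

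Our main result finds all solitons with a conical end and more than one end. It is phrased in terms of \emph{positive models} of the cone. Roughly, these are pairs $(Y,D)$, where $Y$ is an equivariant orbifold resolution of the cone, $D$ is a divisor fixed by the radial flow, $Y\setminus D$ is smooth, and $K_Y+(1-\ep)D$ is ample for all small $\ep>0$.

\begin{theorem}\label{A}
Let $(\cC,g_0)$ be a K\"ahler cone of complex dimension $m\ge2$, with radial function $r$. Consider the complete expanding gradient K\"ahler-Ricci solitons having an end asymptotic to $\cC$ and at least one other end. If $\cC$ is irregular there are none. If $\cC$ is quasi-regular, their isomorphism classes correspond bijectively to those of the positive models of $\cC$.

The soliton $g$ corresponding to $(Y,D)$ is defined on $Y\setminus D$ and has exactly two ends. On the first, $|\n^k(g-g_0)|=O(r^{-2-k})$ for all $k$. The second has finite volume.
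\end{theorem}

See subsection~\ref{models} for the precise definitions. We refer to these metrics as the \emph{two-ended solitons of $\cC$}. In the next theorem $o$ is the apex of $\cC$ and, when $\cC$ is quasi-regular, $B$ is its base orbifold. Canonical bundles are meant in the orbifold sense.

\begin{theorem}\label{B}
\textup{(i)} A quasi-regular cone has a two-ended soliton defined on $\cC\setminus\{o\}$ itself if and only if $K_B$ is nef. It has no two-ended soliton unless $K_B$ is pseudoeffective. A cone with $m=2$ has a two-ended soliton if and only if it is not a quotient singularity.

\textup{(ii)} A regular cone has at most one two-ended soliton.

\textup{(iii)} The second end of a two-ended soliton is asymptotic to a complex hyperbolic cusp if and only if $D$ admits a flat K\"ahler metric. In that case, and also if $K_D$ is ample, the curvature is bounded and the associated Ricci flow is of type III. For $m=2$ one of these two cases always occurs.
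\end{theorem}

For other $D$ we do not determine the asymptotics of the second end or the type of the flow.

Maschler and Ream asked for a uniqueness theorem for their solitons, modelled either on \cite{cd} or on Ramos' characterization \cite{r} of a three-dimensional cusped soliton by its topology and sectional curvature bounds. Theorem~\ref{B}(ii) is of the first kind: a lattice quotient of the Heisenberg soliton is the only two-ended soliton of its cone. They also conjectured the sharp bounds
\begin{equation}\label{conj}
-\frac2{m+1}<\Sec<0,
\end{equation}
and proved them for $m=2$. We prove a stronger statement for all $m$, and show that a uniqueness theorem of the second kind fails. Regard the curvature of a K\"ahler metric as a quadratic form $\cR$ on real $(1,1)$-vectors, and let $\cR_\hyp$ be the form with constant holomorphic sectional curvature $-2/(m+1)$.

\begin{theorem}\label{Cthm}
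For every $m\ge2$ the Heisenberg soliton satisfies
\begin{equation}\label{pinch}
\cR_\hyp<\cR<0.
\end{equation}
In particular \eqref{conj} holds, and it is sharp. Each lattice quotient belongs to an infinite-dimensional family of two-ended solitons on the same complex manifold, all of which satisfy \eqref{pinch}, and so have negative sectional and Ricci curvature.
\end{theorem}

We now describe the main ingredients. Suitably normalized, the function $u=-f$ tends to zero on every end other than the conical one. Morse theory then leaves room for only one such end and forces the Reeb flow to be periodic. The divisor $D$ appears as the orbit space of a low level set of $u$.

For existence we run the K\"ahler-Ricci flow from a metric which agrees with the background metric of \cite{cd} on the conical end and has Poincar\'e growth along $D$. Long-time existence comes from a theorem of Lott and Zhang \cite{lz}, and the second order estimate follows Aubin, Yau and Cao \cite{ca0}. As $K_D$ is merely nef, we have no model for the limit near $D$. We obtain completeness instead from an estimate $|\n\log u|\le C$, in the spirit of Cheng and Yau \cite{cy}.

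Section~\ref{general} sets up the framework. In Section~\ref{structure} we pass from a soliton to a positive model and prove uniqueness. In Section~\ref{existence} we go in the opposite direction, which completes the proofs of Theorem~\ref{A} and Theorem~\ref{B}(i),(ii). Section~\ref{curv} contains the proofs of Theorem~\ref{B}(iii) and Theorem~\ref{Cthm}.

\section{The general framework}\label{general}

\subsection{The soliton equation}
Manifolds are connected. For a K\"ahler form $\om=ig_{j\bar k}dz^j\wedge d\bar z^k$ we write $\rho$ for the Ricci form, $\Delta=\Delta_\om=g^{j\bar k}\partial_j\partial_{\bar k}$ for half the Riemannian Laplacian, and $S$ for half the scalar curvature.

On a complete expanding gradient K\"ahler-Ricci soliton put $u=-f$ and $X=\frac12\n u$. Then $JX$ is Killing and $X$ is complete \cite{zh}. We denote the flow of $X$ by $\Psi_t$. Equation \eqref{sol} reads $\rho+\om=\ddb u$, and by Hamilton's identity a constant may be added to $u$ so that
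\begin{equation}\label{norm}
\Delta u+Xu=u.
\end{equation}
One has $\Delta u=S+m\ge0$ by \cite{prs}, so that
\begin{equation}\label{grad}
|\n u|^2=2Xu\le 2u.
\end{equation}
A nonconstant $u$ is therefore positive, by the strong maximum principle.

Now let $X$ be a nonzero real holomorphic vector field on any complex manifold. A \emph{weight} is the logarithm $\Phi=\log\Omega$ of a $JX$-invariant volume form, so that two weights differ by a function. Set
\[
\om_\Phi=\ddb\Phi,\qquad u_\Phi=X\Phi:=\cL_X\Omega/\Omega,
\]
and call $\Phi$ \emph{positive} if $\om_\Phi>0$. In that case a computation in coordinates with $X=\partial/\partial(\mathrm{Re}\,z^1)$ gives
\begin{equation}\label{moment}
X=\tfrac12\n u_\Phi,\qquad \cL_X\om_\Phi=\ddb u_\Phi.
\end{equation}
In particular $u_\Phi$ is nondecreasing along the flow lines of $X$. Define
\[
\cE(\Phi)=\log\om_\Phi^m+u_\Phi-\Phi.
\]
If $\cE(\Phi)=0$, then $\om_\Phi$ is a soliton with $u=u_\Phi$. Conversely, by \eqref{norm}, a soliton gives the solution $\Phi=\log\om^m+u$. Concavity of $\log\det$ shows that any two positive weights satisfy
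\begin{equation}\label{concave}
\cE(\Phi')-\cE(\Phi)\le(\Delta_{\om_\Phi}+X-1)(\Phi'-\Phi).
\end{equation}

\subsection{Cones and their models}\label{models}
A K\"ahler cone $\cC=\cC^\times\cup\{o\}$ has a compact connected link and K\"ahler form $\om_0=\ddb(r^2/2)$, with Ricci form $\rho_0$. It is a normal affine variety \cite[Theorem 2.4]{cds}, on which $\log r$ is plurisubharmonic. On the cone we put $X=\frac12r\partial_r$.

\begin{defn}
A soliton $(M,g,f)$ has an \emph{end asymptotic to $\cC$} if there is a holomorphic open embedding $\iota:\{r>R_0\}\to M$ with $\iota_*(r\partial_r)=-\n f$ and $|\iota^*g-g_0|_{g_0}\to0$ as $r\to\infty$. An \emph{isomorphism} is a holomorphic isometry compatible with the embeddings.
\end{defn}

This is a weak form of the asymptotics derived from quadratic curvature decay in \cite[Theorem A]{cds}.

The cone is \emph{quasi-regular} if the flow of $JX$ is periodic, and \emph{irregular} otherwise. In the first case $X$ and $JX$ generate an effective $\C^*$-action, in which $\Psi_t$ is the action of $e^{\gamma t/2}$ for some $\gamma>0$. Then $\cC^\times$ is the complement of the zero section in the total space $Y_0$ of $L^{-1}$, where $L$ is a positive orbifold line bundle over $B=\cC^\times/\C^*$. The cone is \emph{regular} if the action on $\cC^\times$ is free.

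\begin{defn}
A \emph{model} of a quasi-regular cone consists of a connected complex orbifold $Y$ with a $\C^*$-action, a proper equivariant holomorphic map $\pi:Y\to\cC$ which is biholomorphic over $\cC^\times$, and a compact connected divisor $D\subset\pi^{-1}(o)$, such that
\begin{enumerate}
\item $M=Y\setminus D$ is a manifold;
\item an invariant open neighborhood $N$ of $D$ is an orbifold line bundle with zero section $D$, on which $\C^*$ acts by scalar multiplication.
\end{enumerate}
Isomorphisms of models are taken over $\cC$.
\end{defn}

For example, $(Y_0,B)$ is a model. We regard $r$ as a function on $Y$ and put $M_R=M\cap\{r\le R\}$. The set $N^\times=N\setminus D$ consists of the points whose backward flow line leaves every compact subset of $M$. Hence a model can be recovered from $M$ and its action.

Fix a hermitian norm on $N$ and put $s=\log|\cdot|^2$. Then $Xs=\gamma$, and $\theta=\ddb s$ is pulled back from a curvature form of $N^{-1}$. Fix also a $\C^*$-invariant weight $\Phi_D$ on $N^\times$, which amounts to a volume form on $D$.

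In an orbifold chart $(z,\zeta)$ of $N$ with fiber coordinate $\zeta$, a weight is given by
\begin{equation}\label{local}
\Omega=e^{\varphi(z,\ell)}\,|dz\wedge d\zeta/\zeta|^2,\qquad \ell=\log|\zeta|^2,\qquad u_\Phi=\gamma\,\partial_\ell\varphi.
\end{equation}
We say it has \emph{slope} $\ep$ if $\varphi-\ep\ell$ extends smoothly across $\zeta=0$. Such weights are the circle-invariant hermitian metrics on $K_Y+(1-\ep)D$, and $\om_\Phi$ extends to their curvature.

\begin{defn}
A model is \emph{positive} if for every small $\ep>0$ there is a weight $\Phi$ of slope $\ep$ for which $\om_\Phi$ is an orbifold K\"ahler form near $\pi^{-1}(o)$.
\end{defn}

By the embedding theorems of Baily and Grauert \cite{ba,gr}, this says that $K_Y+(1-\ep)D$ is $\pi$-ample for all small rational $\ep>0$. Restricting to $D$, we see that $K_D-\ep N$ is then ample, so $K_D$ is nef.

\subsection{A comparison principle}

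\begin{lemma}\label{compare}
Given a model, let $\Phi_1,\Phi_2$ be positive weights on $M_R$ with $\cE(\Phi_i)=0$ and $u_{\Phi_i}\to0$ at $D$. Then $\psi=\Phi_1-\Phi_2$ satisfies $\psi\le\max\{0,\max_{r=R}\psi\}$.
\end{lemma}
\begin{proof}
Subtracting the two equations gives
\begin{equation}\label{diff}
\psi-X\psi=\log(\om_{\Phi_1}^m/\om_{\Phi_2}^m).
\end{equation}
Near $D$ we have $X\psi\to0$, hence $\psi=o(|s|)$. Also $\log r^2\le s/\gamma+C$ there, since $r^2e^{-s/\gamma}$ is constant along flow lines. So for $\delta>0$ the function $\psi+\delta\log(r^2/R^2)$ attains its maximum over $M_R$ at a point with $r>0$. If $r<R$ at that point, then $\om_{\Phi_1}\le\om_{\Phi_2}$ and $X\psi=-\delta$ there, so $\psi<0$ there by \eqref{diff}. Now let $\delta\to0$ and use the density of $\{r>0\}$.
\end{proof}

\subsection{The Heisenberg soliton}\label{heis}
Let $N$ be a negative orbifold line bundle over $D$ with $N^\times$ smooth, and suppose $\theta$ is a flat K\"ahler form. Put
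\begin{equation}\label{aw}
a(u)=\int_0^1(1-x)^me^{-ux}\,dx,\qquad w(u)=u^2a(u).
\end{equation}
Then $w'+(1+n/u)w=u$. Moreover $w\sim u^2/(m+1)$ as $u\to0$, and $w=u+O(1)$ as $u\to\infty$. Hence a positive solution $u_H(s)$ of $\gamma\,du/ds=w(u)$ maps $\R$ onto $(0,\infty)$. The K\"ahler form
\begin{equation}\label{omH}
\om_H=\gamma^{-1}u_H\,\theta+\gamma^{-2}w(u_H)\,i\partial s\wedge\bar\partial s
\end{equation}
on $N^\times$ is locally that of the Heisenberg soliton. In the notation of \cite{mr}, $\phi=u_H$ and $F_n=2\phi^ma(\phi)$. The lattice quotients are the cases in which $D$ is an abelian variety.

The metric $g_H$ is asymptotic to the cone whose $r^2$ is a suitable constant multiple of $e^{s/\gamma}$. As $s\to-\infty$ we have $u_H\sim(m+1)\gamma/|s|$, so $g_H$ is asymptotic to the complex hyperbolic cusp $-(m+1)\ddb\log|s|$, and its weight is $\Phi_H=\Phi_D-(m+1)\log|s|+O(1)$. The curvature of $g_H$ is bounded \cite{mr}, and hence so are its covariant derivatives, by Shi's estimates.

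This construction applies to any positive model in which $D$ admits a flat K\"ahler metric. Indeed, $D$ is then a finite quotient of a complex torus, and $N^{-1}$ is ample. Averaging a positive curvature form of $N^{-1}$ over translations and applying the $\partial\bar\partial$-lemma gives a norm with $\theta$ flat. We always use such a norm in this case.

\section{The structure of a two-ended soliton}\label{structure}

In this section $(M,g,f)$ is a complete expanding gradient K\"ahler-Ricci soliton with weight $\Phi$. It has an end asymptotic to $\cC$ and at least one other end.

\subsection{The map to the cone}
Using $\Psi_t$, extend $\iota$ to an equivariant open embedding of $\cC^\times$, and identify $\cC^\times$ with its image. For large $R$ the set $\{r\ge R\}$ is closed in $M$, because $r$ varies by a bounded amount on unit balls centered far out in the end. Applying $\Psi_t$, the same holds for all $R>0$.

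The map $\pi:M\to\cC$ which is the identity on $\cC^\times$ and sends all other points to $o$ is therefore continuous. Rad\'o's theorem says that a continuous function which is holomorphic off its zero set is holomorphic. Applied to affine coordinates centered at $o$, it shows that $\pi$ is holomorphic. In particular $\cC^\times$ is dense in $M$.

We extend $r$ by zero and put $M_R=\{r\le R\}$. This set is noncompact, since $M$ has more than one end. Each point with $0<r\le R$ flows forward to the compact set $\{r=R\}$, and $u$ increases along the way. So $u$ is bounded on $M_R$, and by \eqref{grad} so is $|\n u|$.

\subsection{The soliton potential on the other ends}

\begin{lemma}\label{decay}
A solution of $\Delta\mu+X\mu=\mu$ which is bounded on $M_R$ tends to zero at infinity in $M_R$.
\end{lemma}
\begin{proof}
Let $d$ be the distance from $p\in M_R$, and $d_0$ the distance from $p$ to $\{r=R\}$. By \eqref{sol} and the bound on $|\n f|$, the weighted Laplacian comparison theorem \cite[Theorem 1.1]{ww} gives $(\Delta+X)d\le C(1+1/d)$ in the barrier sense on $\{0<d<d_0\}$, with $C$ independent of $p$. Thus $(\Delta+X)\cosh(\delta d)\le\cosh(\delta d)$ for some $\delta>0$ independent of $p$. The maximum principle yields $|\mu(p)|\le\sup_{M_R}|\mu|/\cosh(\delta d_0)$. By completeness, $d_0\to\infty$ as $p$ leaves compact sets.
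\end{proof}

\begin{lemma}\label{morse}
Let $\mu:M\to(0,\infty)$ be proper and surjective, with $J\n\mu$ Killing. Then the regular sublevel sets of $\mu$ are connected, and $\mu$ has no critical point with nonnegative Hessian.
\end{lemma}
\begin{proof}
The function $\mu$ is Morse-Bott with even indices \cite{fr}. By properness, passing from one regular sublevel set to a larger one amounts to attaching finitely many disk bundles of even rank over connected critical manifolds. Such an attachment never joins two components. As $M$ is connected, so are the sublevel sets. They are also nonempty, so a critical manifold of index zero would create a second component.
\end{proof}

\subsection{Periodicity of the Reeb flow}
Let $T$ be the closure of the flow of $JX$ in the isometry group of $M$. It preserves $u$, $r$ and the compact set $\{r=1\}$. It is thus a compact torus, which commutes with $\Psi_t$ and acts by holomorphic isometries of both $g$ and $g_0$. For $Z\in J\,\mathrm{Lie}(T)$ put
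\[
\mu_Z=Z\Phi,\qquad h_Z=Z\log r^2.
\]
Then $\mu_X=u$, $h_X=1$, and $h_Z$ is $\Psi_t$-invariant. As in \eqref{moment}, $2Z$ is the $g$-gradient of $\mu_Z$, and on $\cC^\times$ it is the $g_0$-gradient of $h_Zr^2/2$. Applying $Z$ to $\Phi=\log\om^m+u$ gives
\[
\Delta\mu_Z+X\mu_Z=\mu_Z.
\]

If $h_Z>0$, the flow of $Z$ carries each point with $0<r\le R$ to $\{r=R\}$ while increasing $\mu_Z$. So $\mu_Z$ is bounded above on $M_R$. Applying this to $kX\pm Z$ with $k$ large shows that \emph{every} $\mu_Z$ is bounded on $M_R$. By Lemma~\ref{decay} it tends to zero at infinity there.

On the conical end, $X\mu_Z=2g(X,Z)=(h_Z+o(1))r^2/2$, so that
\begin{equation}\label{growth}
\mu_Z=(h_Z+o(1))\,r^2/2.
\end{equation}
If $h_Z>0$, the maximum principle now gives $\mu_Z>0$, and $\mu_Z$ satisfies the hypotheses of Lemma~\ref{morse}. In particular $u$ does.

\begin{lemma}\label{circle}
$T$ is a circle. Hence $\cC$ is quasi-regular.
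\end{lemma}
\begin{proof}
Otherwise there is $Z\ne0$ with $\min h_Z=0$. At a zero $p$ of $h_Z$ the function $h_Zr^2$ has a minimum. So $Z(p)=0$, and the linearization of $Z$ at $p$ has nonnegative eigenvalues.

Let $F$ be the component through $p$ of the zero set of $Z$ in $M$. As $JZ$ is Killing, $F$ is a closed submanifold along which these eigenvalues are constant, and those normal to $F$ are positive. On $F$ the divergence $\mu_Z$ is their sum, a positive constant. Since $\mu_Z\to0$ at infinity in $M_R$, the set $F\cap M_R$ is compact. By \eqref{growth}, $u|_F$ therefore has a minimum point $q$.

As $X$ is tangent to $F$, it vanishes at $q$. The linearizations of $X$ and $Z$ at $q$ commute. So for small $\delta>0$ the function $\mu_{Z+\delta X}$ has a critical point at $q$ with nonnegative Hessian. Since $h_{Z+\delta X}>0$, this contradicts Lemma~\ref{morse}.
\end{proof}

\subsection{Attaching the divisor}
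The $\C^*$-action of the cone now extends to $M$. At a fixed point, $u$ is the divergence of $X$, which lies in $\gamma\mathbb Z$. So $u$ has no critical points in $\{u<\gamma\}$.

Let $N^\times$ be the union of the flow lines meeting $\{u<\gamma\}$. Each of them crosses the compact hypersurface $\Sigma=\{u=\gamma/2\}$ exactly once, and $\Sigma$ is connected by Lemma~\ref{morse}. Thus $M$ has exactly two ends. Moreover $\C^*$ acts properly on $N^\times$ with finite stabilizers, so $D=N^\times/\C^*$ is a compact connected complex orbifold. Let $N$ be the associated line bundle over $D$, and glue it to $M$ along $N^\times$ to form $Y=M\cup D$.

The sets $\{u<\delta\}\cup D$ form a neighborhood basis of $D$. Since $u$ is bounded away from zero on each set $\{r\ge R\}$, setting $\pi(D)=o$ extends $\pi$ continuously, hence holomorphically. The extension is proper, so $(Y,D)$ is a model.

To see that it is positive we use a variant of the symplectic cut \cite{le}. Let $0<\ep<1/2$ and write $\Phi$ as in \eqref{local}. On each fiber the strictly convex function $\varphi-\ep\ell$ of $\ell$ attains its minimum $\varphi_\ep(z)$ where $u=\gamma\ep$. The function $\varphi_\ep$ is smooth, and its complex Hessian
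\[
\varphi_{j\bar k}-\varphi_{j\ell}\varphi_{\ell\bar k}/\varphi_{\ell\ell}
\]
is positive definite, being a Schur complement in that of $\varphi$. The expressions $\varphi_\ep+\ep\ell$ define a weight $\Phi^\ep$ of slope $\ep$ on $N^\times$, with $\Phi^\ep\le\Phi$ and equality exactly on $\{u=\gamma\ep\}$.

For small $\delta>0$, the weight $\Phi'=\Phi^\ep+\delta e^s$ gives an orbifold K\"ahler form on the compact set $\{u\le2\gamma\ep\}\cup D$. It exceeds $\Phi$ on $\{u=\gamma\ep\}$ and is less than $\Phi$ on $\{u=2\gamma\ep\}$. Take $\Phi'$ below the first of these levels, $\Phi$ above the second, and a regularized maximum of the two in between. This weight has slope $\ep$ and gives a K\"ahler form on $Y$. We have proved the following.

\begin{prop}\label{nec}
The cone $\cC$ is quasi-regular, $M=Y\setminus D$ for a positive model $(Y,D)$, and $u\to0$ at $D$.
\end{prop}

\subsection{Uniqueness}

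\begin{prop}\label{uniq}
Two-ended solitons of $\cC$ with the same model coincide.
\end{prop}
\begin{proof}
Let $\psi$ be the difference of their weights. On the conical end $X\psi=o(r^2)$ by \eqref{growth}, so $\psi=o(r^2)$. Hence
\[
\psi(p)=\int_0^\infty e^{-t}(\psi-X\psi)(\Psi_t p)\,dt,
\]
which tends to zero as $r(p)\to\infty$, by \eqref{diff}. Lemma~\ref{compare}, applied to $\pm\psi$ with $R\to\infty$, gives $\psi=0$.
\end{proof}

\begin{remark}
If $M$ has only the conical end, then $\pi$ is a resolution with $K_M$ positive, so $M$ is the canonical model of $\cC$. The last proof applies with $D$ empty and identifies the soliton with the one in \cite[Corollary B]{cds}. That result and Theorem~\ref{A} thus list all complete expanding gradient K\"ahler-Ricci solitons having a conical end.
\end{remark}

\section{Complete solitons from positive models}\label{existence}

Fix a positive model $(Y,D)$. In this section we alter $s$ away from $D$, so that it is a circle-invariant nonpositive function on $M$ which vanishes for large $r$.

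\subsection{Background metrics}\label{background}
On the cone put $\Phi_\cC=\log\om_0^m+r^2/2+m$. Then
\[
\om_{\Phi_\cC}=\om_0-\rho_0,\qquad u_{\Phi_\cC}=r^2/2+m,\qquad \cE(\Phi_\cC)=\log\frac{(\om_0-\rho_0)^m}{\om_0^m}=O(r^{-2}),
\]
and $\Phi_\cC$ is positive for large $r$.

\begin{lemma}
For small $\ep>0$ there is a weight $\Theta_\ep$ of slope $\ep$ which gives an orbifold K\"ahler form on all of $Y$ and equals $\Phi_\cC$ for large $r$.
\end{lemma}
\begin{proof}
Take a weight of slope $\ep$ which is positive on $\{r\le\delta\}$ and equals $\log\om_0^m$ for large $r$. Its curvature is at least $-Cr^{-2}\om_0$ on $\{r\ge\delta\}$. Since $\ddb r\ge\om_0/(2r)$, adding a large multiple of a regularized $\max(r,\delta/2)$ makes it positive on $Y$. Choose $R$ with $\Phi_\cC$ positive on $\{r\ge R\}$, and add a constant so that our weight exceeds $\Phi_\cC$ on $\{r=R\}$. Finally, on $\{r\ge R\}$ take its regularized maximum with $\Phi_\cC$, which grows faster.
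\end{proof}

We choose a set $I$ of slopes, with largest element $\ep_0$, and positive weights $\Lambda_\ep$, $\ep\in I$, in one of two ways.

\smallskip
(a) In general, take $I=(0,\ep_0]$ with $\ep_0$ small, and $\Lambda_\ep=\Theta_\ep-2\log(1-s/A_\ep)$ with $A_\ep$ large.

(b) If $D$ is flat or $K_D$ is ample, take $I=\{0\}$. In the flat case let $\Phi'=\Phi_H$. In the ample case let $\Phi'=\Phi_D-2\log|s|$, where $\om_{\Phi_D}$ is pulled back from a K\"ahler form on $D$. Then $\Phi'$ is positive on some set $\{s\le s_0\}$, and $\Phi'-\Theta_\ep\to\infty$ at $D$ for a fixed $\ep>0$. Let $\Lambda_0$ be the regularized maximum of $\Theta_\ep$ and $\Phi'-A$ on this set, with $A$ large, and $\Theta_\ep$ elsewhere.
\smallskip

Put $\Lambda=\Lambda_{\ep_0}$, $\hat\om=\om_\Lambda$, $\hat u=u_\Lambda$ and $\sigma=\ep_0s\le0$. Let $C_b^\infty$ denote the functions which are bounded together with all their $\hat\om$-covariant derivatives. We shall use the following properties.
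\begin{itemize}
\item[(P1)] The metric $\hat\om$ is complete, and its curvature is bounded with all derivatives. Each $\om_{\Lambda_\ep}$ is uniformly equivalent to $\hat\om$, and $\Lambda_\ep=\Phi_\cC$ for large $r$.
\item[(P2)] Near $D$, the functions $\Lambda_\ep-\ep s-\log\hat\om^m$, $X\Lambda_\ep$ and $\Psi_t^*\Lambda_\ep-\Lambda_\ep$ lie in $C_b^\infty$. Moreover $\Lambda_\ep=\Phi_D+\ep s-k\log|s|+O(1)$, with $k=2$ or $k=m+1$.
\item[(P3)] $|X|_{\hat\om}\to0$ at $D$. The quantities $\cL_X\hat\om$, $\ddb\sigma$, $X\sigma$, $\ddb\beta$ and $X\beta$ are bounded, where $\beta$ is an exhaustion function equal to $\log|s|$ near $D$ and to $\log r$ for large $r$.
\end{itemize}
When $\Phi_H$ is used, these follow from subsection~\ref{heis}. Note that $u_H\in C_b^\infty$ near $D$ by \eqref{sol}, and that $\Psi_t^*\Phi_H-\Phi_H$ is a smooth function of $u_H\in[0,\infty)$. In the other cases, near $D$ the form $\om_{\Lambda_\ep}$ is the sum of a smooth orbifold form, positive along $D$, and
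\[
\frac{2\theta}{A'-s}+\frac{2\,i\partial s\wedge\bar\partial s}{(A'-s)^2}
\]
for a constant $A'$. This is the standard metric of Poincar\'e type. Its curvature is bounded with all derivatives, and $C_b^\infty$ contains $1/s$, $s^2e^s$ and the smooth orbifold functions near $D$ \cite{ko,ty}. The properties can be read off from this. In all cases they imply
\begin{equation}\label{error}
\cE(\Lambda_\ep)=-\ep s+O(1).
\end{equation}

\subsection{The flow}
We need two results on the K\"ahler-Ricci flow.

\smallskip
\noindent\emph{Long-time existence} \cite[Section 3 and Theorem 4.1]{lz}. Let $\hat\om$ be complete with bounded curvature, and put $\alpha_t=e^{-t}\hat\om-(1-e^{-t})\rho(\hat\om)$. Suppose that for each $T>0$ there is $F_T\in C_b^\infty$ with $\alpha_T+\ddb F_T$ uniformly equivalent to $\hat\om$. Then
\[
\dot\phi=\log\frac{(\alpha_t+\ddb\phi)^m}{\hat\om^m}-\phi,\qquad\phi_0=0,
\]
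has a unique solution for $t\ge0$ such that, on bounded time intervals, $\phi_t$ is bounded in $C_b^\infty$ and $\alpha_t+\ddb\phi_t$ is uniformly equivalent to $\hat\om$.

\smallskip
\noindent\emph{Local estimates} \cite[Corollary 1.2]{sw}. If a K\"ahler-Ricci flow is uniformly equivalent to a fixed K\"ahler metric on a ball during a time interval, then all its derivatives are bounded on a smaller ball, away from the initial time. The bounds hold up to the initial time if they are allowed to depend on the initial metric.
\smallskip

By (P3), each $\Psi_t$ is bi-Lipschitz for $\hat\om$. So by (P1) and (P2) the first result applies, with
\[
F_T=\Psi_{-T}^*\Lambda_\ep-e^{-T}\Lambda-(1-e^{-T})\log\hat\om^m,\qquad \ep=e^{-T}\ep_0.
\]
Here the multiples of $s$ cancel near $D$, and those of $r^2$ cancel on the conical end. By uniqueness $\phi_t$ is circle-invariant. The weights
\[
\Phi_t=\Psi_t^*\big(e^{-t}\Lambda+(1-e^{-t})\log\hat\om^m+\phi_t\big)
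\]
then solve
\begin{equation}\label{flow}
\dot\Phi_t=\cE(\Phi_t),\qquad\Phi_0=\Lambda.
\end{equation}

Write $\om=\om_{\Phi_t}$, $u=u_{\Phi_t}$, $v=\Phi_t-\Lambda$ and $\Box=\partial_t-\Delta_\om-X$. Thus
\begin{equation}\label{vdot}
\dot v=\log\frac{\om^m}{\hat\om^m}+Xv-v+\cE(\Lambda).
\end{equation}
Differentiating \eqref{flow} in $t$, and once and twice along $X$, gives
\begin{equation}\label{evol}
\Box\dot v=-\dot v,\qquad\Box u=-u,\qquad\Box(Xu)=-Xu-|\ddb u|_\om^2.
\end{equation}

The formula for $\Phi_t$ shows that on each $M\times[0,T]$ the metrics $\om$ and $\hat\om$ are uniformly equivalent, $Xv$ is bounded near $D$, and
\begin{equation}\label{rough}
v=(e^{-t}-1)\sigma+O_T(1).
\end{equation}
Because of the function $\beta$ in (P3), the maximum principle holds on $M\times[0,T]$ for subsolutions which are bounded above. This is so for $\Box$, and for the analogous operator of any metric uniformly equivalent to $\hat\om$.

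\subsection{Estimates}\label{estimates}
From now on, constants are independent of time.

\begin{lemma}\label{C0}
We have $-C\le v\le C-\sigma$. For $\ep\in I$, we have $\Phi_t\ge\Lambda_\ep-C_\ep$ whenever $e^{-t}\ep_0\le\ep$. On the conical end, $|v|\le Cr^{-2}$ and $|Xv|\le C$.
\end{lemma}
\begin{proof}
By \eqref{concave}, \eqref{error} and (P3),
\[
(\partial_t-\Delta_{\hat\om}-X)(v+\sigma)\le C-(v+\sigma).
\]
By \eqref{rough}, $v+\sigma$ is bounded above on bounded time intervals. This gives the upper bound for $v$. Similarly
\[
\Box(\Phi_t-\Lambda_\ep)\ge-C_\ep-(\Phi_t-\Lambda_\ep),
\]
and $\Phi_t-\Lambda_\ep=(e^{-t}\ep_0-\ep)s+O_T(1)$ is bounded below once $e^{-t}\ep_0\le\ep$. This gives the lower bounds, the one for $v$ being the case $\ep=\ep_0$.

In particular $|v|\le C_0$ on the conical end. For large $R$ the weights $\Phi_\pm=\Phi_\cC\pm C_0R^2r^{-2}$ are positive on $\{r\ge R\}$, and
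\[
\cE(\Phi_\pm)=\mp2C_0R^2r^{-2}+O(r^{-2})
\]
there, uniformly in $R$. Fix $R$ so large that $\pm\cE(\Phi_\pm)\le0$. By \eqref{concave} and the maximum principle, $\Phi_-\le\Phi_t\le\Phi_+$ on $\{r\ge R\}$.

Finally $X^2v=Xu-X\hat u\ge-Cr^2$. Taylor's formula along a flow line gives $\lambda Xv\le Cr^{-2}+C\lambda^2r^2$ for $|\lambda|\le1$. Take $\lambda=\pm r^{-2}$.
\end{proof}

As $u$ increases along flow lines and $\cC^\times$ is dense, the lemma gives $u\le C$ on $M_R$. Hence $Xv\le C$ on $M$. By \eqref{vdot} and \eqref{rough}, $\dot v=-e^{-t}\sigma+O_T(1)$ is bounded below on bounded time intervals. So \eqref{evol}, and then \eqref{vdot}, yield
\begin{equation}\label{vol}
\dot v\ge-Ce^{-t},\qquad\log\frac{\om^m}{\hat\om^m}\ge\sigma-C.
\end{equation}

\begin{lemma}\label{C2}
$C^{-1}e^{C\sigma}\hat\om\le\om\le Ce^{-C\sigma}\hat\om$.
\end{lemma}
\begin{proof}
We have $\partial_t\om=-\rho-\om+\cL_X\om$ and
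\[
X\tr_{\hat\om}\om=\tr_{\hat\om}\cL_X\om-\langle\cL_X\hat\om,\om\rangle_{\hat\om}.
\]
The Aubin-Yau inequality reads
\[
\Delta_\om\log\tr_{\hat\om}\om\ge-C\tr_\om\hat\om-\frac{\tr_{\hat\om}\rho}{\tr_{\hat\om}\om}.
\]
Together with (P3), these give $\Box\log\tr_{\hat\om}\om\le C_1\tr_\om\hat\om+C_1$. By \eqref{vdot}, \eqref{error} and Lemma~\ref{C0},
\[
\Box v\ge\log\frac{\om^m}{\hat\om^m}+\tr_\om\hat\om-C.
\]
Put $A=C_1+1$ and $H=\log\tr_{\hat\om}\om-Av$, and let $\lambda_j$ be the eigenvalues of $\om$ relative to $\hat\om$. Since $\lambda^{-1}+A\log\lambda$ is bounded below and $v\ge-C$,
\[
\Box H\le C-\sum_j(\lambda_j^{-1}+A\log\lambda_j)\le C'-A\log\tr_{\hat\om}\om\le C''-AH.
\]
As $H$ is bounded above on bounded time intervals, $H\le C$. This is the upper bound, and the lower one follows from \eqref{vol}.
\end{proof}

By \eqref{vol} and Lemma~\ref{C0}, $v-Ce^{-t}$ increases to a finite limit at each point. On any time interval of length one, $\om$ differs from a K\"ahler-Ricci flow by a bounded rescaling and by the maps $\Psi_{t'}$, $|t'|\le1$. So Lemma~\ref{C2} and the local estimates show that $\Phi_t$ converges smoothly on compact sets to a positive weight $\Phi_\infty$. By \eqref{flow}, $\cE(\Phi_\infty)=0$. We denote this soliton by $g$, its K\"ahler form by $\om_\infty$, and put $u_\infty=u_{\Phi_\infty}$.

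\subsection{Completeness}

\begin{lemma}\label{logu}
The function $u_\infty$ is positive, and $|\n\log u_\infty|\le C$.
\end{lemma}
\begin{proof}
Choose $A$ with $\hat u+A\ge1$, and put $U=u+Ae^{-t}$ and $W=Xu=g^{j\bar k}u_ju_{\bar k}$, computed along the flow. Then $\Box U=-U$, so $U\ge e^{-t}$.

On $M\times[0,T]$ we have $W\le C_T|X|^2_{\hat\om}$. So $W/U^2$ tends to zero at $D$ by (P3), and on the conical end because $U\ge r^2/2-C$. It therefore attains its maximum $\kappa>0$. Suppose this happens at a positive time. At that point $\partial W=2\kappa U\partial u$. Since $X$ is holomorphic, $W_l=g^{j\bar k}u_ju_{l\bar k}$, and hence $|\ddb u|^2\ge4\kappa^2U^2=4\kappa W$. By \eqref{evol},
\[
0\le\Box(W-\kappa U^2)=-W-|\ddb u|^2+2\kappa U^2+2\kappa W\le(1-2\kappa)W.
\]
Thus $W/U^2$ never exceeds the larger of $1/2$ and its initial maximum. In the limit, $u_\infty\ge0$ and $|\n u_\infty|\le Cu_\infty$. As $u_\infty$ is not identically zero, it vanishes nowhere.
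\end{proof}

\begin{prop}\label{complete}
The metric $g$ is complete, and its end at $D$ has finite volume.
\end{prop}
\begin{proof}
Put $\varphi=\Phi_\infty-\Phi_D$ near $D$. By Lemma~\ref{C0} and (P2),
\[
\ep s-C_\ep\le\varphi+k\log|s|\le C\qquad\text{for all }\ep\in I.
\]
Hence $\varphi=o(|s|)$. Also $\om_\infty^m\le C|s|^{-2}e^{\Phi_D}$, which is integrable near $D$.

For $p$ near $D$, let $p'$ be the point of its flow line with $s(p')=s(p)/2$. Since $u_\infty=X\varphi$ increases along the line,
\[
u_\infty(p)\,\frac{|s(p)|}{2\gamma}\le\varphi(p')-\varphi(p)=o(|s(p)|).
\]
So $u_\infty\to0$ at $D$, while $u_\infty=r^2/2+O(1)$ on the conical end. Thus $\log u_\infty$ is a proper function on $M$, and it is Lipschitz by Lemma~\ref{logu}. A curve of finite length therefore stays in a compact set.
\end{proof}

\subsection{The conical end}\label{conical}
For $\lambda\ge1$ the forms
\[
\om^\lambda(\tau)=\tau\,\Psi_{-\log\tau}^*\,\om_{\Phi_{\log(\lambda\tau)}},\qquad\lambda^{-1}\le\tau\le1,
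\]
solve $\partial_\tau\om=-\rho$. On $\{r\ge R\}$, with $R$ large, they are uniformly equivalent to $\om_0$ by Lemma~\ref{C2}, and their initial value is $\om_0-\lambda^{-1}\rho_0$. By the local estimates all their derivatives are bounded on the shell $\{2R\le r\le4R\}$, independently of $\lambda$ and $\tau$. Letting $\lambda\to\infty$, we find that the self-similar flow
\begin{equation}\label{selfsim}
g(\tau)=\tau\,\Psi^*_{-\log\tau}\,g
\end{equation}
extends smoothly to $\tau=0$ on this shell, with $g(0)=g_0$. After rescaling, this gives $|\n^k(g-g_0)|=O(r^{-2-k})$.

Thus every positive model carries a two-ended soliton. Together with Propositions~\ref{nec} and~\ref{uniq}, this proves Theorem~\ref{A}.

\subsection{Which cones occur}
We now prove the first two parts of Theorem~\ref{B}.

\begin{proof}[Proof of Theorem~\ref{B}(i)]
If $(Y_0,B)$ is positive, we have seen that $K_B$ is nef. Conversely, if $K_B$ is nef then $K_B+\ep L$ is ample. So $\Phi_D$ can be chosen so that $\ddb(\Phi_D+\ep s)$ is, near $D=B$, pulled back from a K\"ahler form on $B$. Then $\Phi_D+\ep s+e^s$ has slope $\ep$ and gives a K\"ahler form near $B$.

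Next let $(Y,D)$ be any positive model. Restrict $\Theta_\ep$ to $\cC^\times$ and write it as in \eqref{local}, now in the charts of $Y_0$. The functions $\inf_\ell(\varphi-\ep\ell)$ are finite on the nonempty open set of orbits contained in $N^\times$, and they are plurisubharmonic by Kiselman's minimum principle \cite{ki}. They define a singular metric of nonnegative curvature on $K_B+\ep L$. Letting $\ep\to0$ shows that $K_B$ is pseudoeffective.

For $m=2$ both conditions say that $\deg K_B\ge0$. In that case the link has infinite fundamental group, so $\cC$ is not a quotient singularity. Conversely, a two-dimensional cone which is not a quotient singularity is quasi-regular, with $B$ a finite quotient of a curve of positive genus \cite[Theorem 2.5]{cds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
Here $Y_0$ and $B$ are smooth. Let $(Y,D)$ be a positive model. Both $Y$ and $Y_0$ add an origin to each orbit in $N^\times\cap\cC^\times$, so $D$ is the strict transform of $B$. For small rational $\ep$, ampleness gives
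\[
Y=\mathrm{Proj}_\cC\bigoplus_k\pi_*\mathcal O\big(k(K_Y+(1-\ep)D)\big),
\]
the sum being over sufficiently divisible $k$. The sections in degree $k$ are the $k$-canonical forms with a pole of order at most $k(1-\ep)$ along $D$ and no pole along the other exceptional divisors of $\pi$.

Those other divisors are exceptional over $Y_0$, and the smooth pair $(Y_0,(1-\ep)B)$ is canonical \cite[Corollary 2.31]{km}. So the second condition follows from the first. The algebra is therefore that of $(Y_0,(1-\ep)B)$, and does not depend on the model.
\end{proof}

\begin{remark}
Regularity cannot be dropped. Let $B$ be an elliptic curve with one orbifold point of order two, and let $\deg L=1/2$. Then $(Y_0,B)$ is positive. Resolving the $A_1$ singularity of $Y_0$ gives a second model $(Y,D)$, with $D$ a smooth elliptic curve, $D^2=-1$, and a $(-2)$-curve $E$ meeting $D$ once. The degrees of $K_Y+(1-\ep)D$ on $D$ and $E$ are $\ep$ and $1-\ep$, so this model is positive as well.
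\end{remark}

\section{Curvature and asymptotics}\label{curv}

\subsection{The second end and the singularity type}\label{cusp}
We prove Theorem~\ref{B}(iii). If $D$ is flat or $K_D$ is ample, we may construct the soliton with choice (b) of subsection~\ref{background}, for which $\sigma=0$. Then Lemma~\ref{C2} holds uniformly on $M$. The local estimates, applied in local holomorphic covers of balls of a fixed size, bound all $\hat\om$-covariant derivatives of $g$. So $g$ has bounded curvature, the curvature of \eqref{selfsim} is $O(1/\tau)$, and the flow is of type III. If $m=2$, then $D$ is an orbifold curve with $\deg K_D\ge0$, so it is flat or $K_D$ is ample.

Suppose $D$ is flat, and let $\Phi$ be the weight of $g$. The difference $\Phi_H-\Phi_D$ tends to $\pm\infty$ as $s\to\pm\infty$. So for some $\delta>0$,
\begin{equation}\label{sandwich}
\Psi_{-\delta}^*\Phi_H\le\Phi\le\Psi_\delta^*\Phi_H
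\end{equation}
on a fixed level set $\{s=s_0\}$. Lemma~\ref{compare}, applied to the model $(N,D)$ of the cone of $g_H$, extends \eqref{sandwich} to $\{s\le s_0\}$. Since $X\Phi_H=u_H$ and $0\le Xu_H\le u_H$, the function $\psi=\Phi-\Phi_H$ satisfies $|\psi|\le(e^\delta-1)u_H$. By \eqref{diff} it solves the linear equation
\[
\Big(\int_0^1\Delta_{\om_H+\lambda\ddb\psi}\,d\lambda\Big)\psi+X\psi-\psi=0,
\]
whose coefficients are bounded with all derivatives near $D$. As $|\n\log u_H|$ is bounded, Schauder estimates give
\begin{equation}\label{rate}
|\n^k(g-g_H)|\le C_k(e^\delta-1)\,u_H\qquad\text{near }D,\text{ for all }k\ge0.
\end{equation}
So $g$, like $g_H$, is asymptotic to a complex hyperbolic cusp.

For the converse, assume only that the second end is diffeomorphic to a complex hyperbolic cusp. Then its cross-section $\Sigma$ is aspherical, and $G=\pi_1(\Sigma)$ contains a lattice of $\mathcal H_{2n+1}$ with finite index. By a theorem of Conner and Raymond \cite{cr}, the orbits of an effective circle action on a closed aspherical manifold generate an infinite cyclic central subgroup $Z$ of the fundamental group, and the action lifts to a free proper $\R$-action on the universal cover. Hence the orbifold $D$ is the quotient of a contractible manifold by a proper action of $G/Z$.

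The group $Z$ is commensurable with the center of the lattice, so $G/Z$ has a normal subgroup $\mathbb Z^{2n}$ of finite index. Thus $D$ is a finite quotient of a compact K\"ahler manifold $D'$ which is homotopy equivalent to a torus. The Albanese map of $D'$ induces an isomorphism in integral cohomology. It therefore has degree one, and it is finite because a K\"ahler class is a pullback. So $D'$ is a complex torus, and $D$ admits a flat K\"ahler metric. This completes the proof of Theorem~\ref{B}.

\subsection{Sectional curvature bounds for the Heisenberg soliton}
For a hermitian matrix $\xi$ put $\cR(\xi)=R_{j\bar kl\bar p}\xi^{j\bar k}\xi^{l\bar p}$ in a unitary frame. Then
\[
\cR_\hyp(\xi)=-\frac{(\tr\xi)^2+|\xi|^2}{m+1}.
\]
With $a(u)$ as in \eqref{aw}, set $b=(ua)'$ and $c=\frac12(u^2a)''$. Integrating by parts and then differentiating gives
\begin{equation}\label{bc}
b=m\int_0^1x(1-x)^{m-1}e^{-ux}dx,\qquad c=\binom m2\int_0^1x^2(1-x)^{m-2}e^{-ux}dx.
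\end{equation}

Choose the frame so that the index $0$ corresponds to $\n u$, and let $j,k,l,p\ge1$. In view of $ua'+(m+1+u)a=1$, the three frame sectional curvatures computed in \cite[Section 5]{mr} are $-2a$, $-b/2$ and $-2c$. By the $U(n)$-symmetry they determine the curvature tensor, whose nonzero components are, up to symmetries,
\[
R_{j\bar kl\bar p}=-a(\delta_{jk}\delta_{lp}+\delta_{jp}\delta_{lk}),\qquad R_{0\bar0j\bar k}=-b\,\delta_{jk},\qquad R_{0\bar00\bar0}=-2c.
\]
Split $\xi$ into its $00$ entry $y_0$, its off-diagonal column $\nu\in\C^n$, and the trace $y_1$ and trace-free part $\eta$ of its $n\times n$ block. Then
\begin{equation}\label{form}
-\cR(\xi)=a|\eta|^2+2b|\nu|^2+\frac m{m-1}\,a\,y_1^2+2b\,y_0y_1+2c\,y_0^2.
\end{equation}
When \eqref{aw} and \eqref{bc} are inserted, the last three terms combine to a square under the integral sign. We obtain $-\cR=\int_0^1Q_x\,e^{-ux}\,dx$, where
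\begin{multline*}
Q_x(\xi)=(1-x)^m|\eta|^2+2mx(1-x)^{m-1}|\nu|^2\\
+\frac m{m-1}(1-x)^{m-2}\big((1-x)y_1+(m-1)xy_0\big)^2.
\end{multline*}
For $\xi\ne0$ this is a nonzero polynomial in $x$, nonnegative on $[0,1]$. At $u=0$ we have $a=b=c=1/(m+1)$, so $\int_0^1Q_x\,dx=-\cR_\hyp$. This proves the following.

\begin{prop}\label{Hcurv}
For the Heisenberg soliton, the forms
\[
-\cR=\int_0^1Q_x\,e^{-ux}\,dx,\qquad\cR-\cR_\hyp=\int_0^1Q_x\,(1-e^{-ux})\,dx
\]
are positive definite. On any set $\{u\le A\}$, the forms $-\cR$ and $(\cR-\cR_\hyp)/u$ have positive lower bounds.
\end{prop}

The plane spanned by two real orthonormal vectors $z,z'\in\C^m$ has sectional curvature $\cR(\xi)$, where $\xi=\frac i2(zz'^*-z'z^*)$. If $\vartheta$ is its K\"ahler angle, then $(\tr\xi)^2=\cos^2\vartheta$ and $|\xi|^2=\frac12(1+\cos^2\vartheta)$. So \eqref{pinch} implies
\[
-\frac{1+3\cos^2\vartheta}{2(m+1)}<\Sec<0,
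\]
and hence \eqref{conj}. The bounds are sharp, since $\cR\to\cR_\hyp$ as $u\to0$ and $\cR\to0$ as $u\to\infty$.

\subsection{Deformations with the same bounds}
Let $g_H$ be a lattice quotient of the Heisenberg soliton, with cone $\cC$ over the abelian variety $B$. For small $\chi\in C^\infty(B)$, the function $re^\chi$ is the radial function of another K\"ahler cone metric on $\cC^\times$ with the same $X$. Let $g_\chi$ be its two-ended soliton, which by Theorem~\ref{B} is defined on $\cC^\times$.

\begin{prop}\label{deform}
For $\chi$ in a $C^\infty$-neighborhood of zero, $g_\chi$ satisfies \eqref{pinch}.
\end{prop}
\begin{proof}
Let $0\ne\chi_j\to0$ in $C^\infty$, with cones $\cC_j$, solitons $g_j$ and weights $\Phi_j$. We show that \eqref{pinch} holds for large $j$.

As background weights use $\Lambda+\varrho\,(\Phi_{\cC_j}-\Phi_\cC)$. Here $\Lambda$ is that of choice (b) for $\cC$, and $\varrho$ is a cutoff, equal to $1$ for large $r$ and supported where $\Lambda=\Phi_\cC$. For large $j$ the bounds of subsection~\ref{background} hold uniformly in $j$. Hence so do the estimates of subsections~\ref{estimates} and~\ref{conical}, and the derivative bounds in subsection~\ref{cusp}.

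Put $\delta_j=3\max|\chi_j|$. Comparing the terms of order $r^2$ shows that $\Phi_j$ satisfies \eqref{sandwich} with $\delta=\delta_j$ for large $r$, and hence everywhere by Lemma~\ref{compare}. So \eqref{rate} holds with $\delta=\delta_j$ on any set $\{u_H\le A\}$, with constants independent of $j$. By Proposition~\ref{Hcurv}, $g_j$ satisfies \eqref{pinch} on this set for large $j$. If $A$ is large, then $\cR>\cR_\hyp$ outside this set as well, because the curvature of $g_j$ is uniformly $O(r^{-2})$.

It remains to prove $\cR<0$ on $\{r\ge3R\}$, with $R$ as in subsection~\ref{conical}. Equivalently, we must prove it for the flows $g_j(\tau)$ of \eqref{selfsim} on $\{r=3R\}\times(0,1]$. Near $\{r=3R\}$ these flows are bounded in every $C^k$ norm up to $\tau=0$, and they converge to $g_H(\tau)$ for each $\tau>0$. So they converge smoothly, uniformly for $0\le\tau\le1$.

The limiting curvature degenerates at $\tau=0$, so we rescale it. Put $V=X-iJX$. For each of these flows the soliton equation reads $\n_kV^l=\delta_k^l+\tau R_k^l$. Differentiating this, taking a trace, and differentiating again gives
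\begin{gather*}
R_{k\bar lp\bar q}V^p=-\tau\n_{\bar l}R_{k\bar q},\qquad R_{p\bar l}V^p=-\tau\n_{\bar l}S,\\
R_{k\bar lp\bar q}V^kV^p=\tau^2\n_{\bar l}\n_{\bar q}S.
\end{gather*}
Let $P_\tau$ multiply $V$ by $\tau^{-1/2}$ and fix its $g_H$-orthogonal complement in $T^{1,0}$. Let $\tilde\cR$ be the pullback of $\cR$ by $P_\tau$, so that a component with $e$ arguments equal to $V$ or $\bar V$ is multiplied by $\tau^{-e/2}$. By the identities above and their conjugates, such a component is $\tau$ times a component of $\n\Ric$ if $e\ge1$, and $\tau^2$ times a component of $\n^2S$ if $e\ge3$. Thus $\tilde\cR_j$ extends continuously to $\tau=0$, and converges uniformly to $\tilde\cR_H$ on $\{r=3R\}\times[0,1]$.

The form $\tilde\cR_H$ is given by \eqref{form} with coefficients $(a/\tau,\,b/\tau^2,\,c/\tau^3)$, evaluated at $u=u_H\circ\Psi_{-\log\tau}$. It is negative definite for $\tau>0$. As $\tau\to0$ we have $\tau u\to\lambda:=r^2/2$, so by \eqref{aw} and \eqref{bc} the coefficients tend to
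\[
\big(1/\lambda,\ m/\lambda^2,\ m(m-1)/\lambda^3\big).
\]
The right side of \eqref{form} is positive definite when $a,b>0$ and $(m-1)b^2<2mac$, and these limits satisfy both conditions. So $\tilde\cR_H$ is negative definite on the compact set $\{r=3R\}\times[0,1]$, and the same is true of $\tilde\cR_j$ for large $j$.
\end{proof}

An isometry between two of the metrics $g_\chi$ induces an isometry between the links of their cones. For small $\chi$ it preserves the Reeb line field, which is the only positive eigenspace of the Ricci tensor of the link. It therefore descends to an isometry between the corresponding K\"ahler metrics $\theta+2\gamma\,\ddb\chi$ on $B$. These fill a neighborhood of $\theta$ in its K\"ahler class, so the family $g_\chi$ is infinite-dimensional even modulo isometries. This completes the proof of Theorem~\ref{Cthm}.

\end{document}
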